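\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Well-Posedness of the Linear KdV Equation with Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the well-posedness of linear Korteweg-de Vries (KdV) interface problems, both for smooth data and in $L^2$. On a line with finitely many interfaces, smooth solutions exist and are unique exactly when a certain determinant does not vanish identically. The problem is well posed in $L^2$ exactly when this determinant has maximal degree. For one interface we find the exact loss of derivatives in the remaining cases. On an arbitrary finite network, $L^2$ well-posedness is equivalent to the Kreiss resolvent estimate and to an explicit matrix inequality, and it can depend on Diophantine properties of the lengths. The criteria hold for dispersive equations of any order $n\geq2$.
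\end{abstract}

\section{Introduction}
Deconinck, Sheils and Smith~\cite{DSS} studied the linear KdV equation (LKdV)
\begin{equation}\label{LKdV}
q^{(1)}_t=\sigma_1^3q^{(1)}_{xxx}\quad(x<0),\qquad q^{(2)}_t=\sigma_2^3q^{(2)}_{xxx}\quad(x>0),
\end{equation}
with linear conditions at $x=0$. Using the Fokas Method, they reduced the problem to a $6\times6$ linear system, determined when it has full rank, and derived a solution formula in that case. Their derivation assumes that a solution exists, and they leave uniqueness open.

Later work treats special classes of conditions or domains. Mugnolo, Noja and Seifert~\cite{MNS} characterized the conditions on a star graph that give unitary or contractive dynamics, and asked how they compare with those of~\cite{DSS}. Seifert~\cite{Seifert} extended that approach to general graphs. Cavalcante and Marques~\cite{CM} solved the nonlinear equation on star graphs for a class of conditions that do not mix derivatives of different orders, assuming that a certain matrix is invertible. Smith~\cite{Smith25} proved existence and uniqueness for four families of graphs. The Fokas Method on a bounded interval, including well-posedness criteria, is developed in~\cite{Smith12}, and bounded networks are treated in~\cite{ABS}. For the heat equation, all conditions that give a semigroup are known~\cite{HM,Hussein}, and the answer does not depend on the lengths of the edges.

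We treat every finite network and every system of linear conditions on the boundary values. Proposition~\ref{p:smooth} characterizes well-posedness for smooth data. In particular, the full rank criterion of~\cite{DSS} is necessary and sufficient for existence and uniqueness. Proposition~\ref{p:L2}, our main result, characterizes well-posedness in $L^2$ with no assumption of dissipativity. Proposition~\ref{p:loss} gives the exact loss of derivatives at a junction of half-lines. For~\eqref{LKdV} the possible losses are $0,1,2,3,4$, so full rank does not imply stability in $L^2$. Proposition~\ref{p:dioph} shows that on networks with cycles no algebraic test can replace the criterion of Proposition~\ref{p:L2}.

We do not compute the exact loss when bounded intervals are present. Nor do we couple equations of different orders, as is done in~\cite{MPS}.

\section{Background}
The generator $A$ of a $C_0$-semigroup satisfies the Kreiss estimate
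\begin{equation}\label{kreiss}
\|(\lambda-A)^{-1}\|\leq C/\Re\lambda\qquad\text{for all sufficiently large }\Re\lambda.
\end{equation}
For matrices of a fixed size, an estimate of this kind controls the semigroup~\cite{Kreiss}. In Hilbert space it does not~\cite{EZ}. We show that it does for interface problems. We use three known results.
\begin{enumerate}[(F1)]
\item (Gomilko~\cite{Gomilko}, Shi and Feng~\cite{SF}.) Let $A$ be closed and densely defined in a Hilbert space, with resolvent $R(\lambda)$ defined for $\Re\lambda>\gamma_0$. Then $A$ generates a $C_0$-semigroup if, for every $g$,
$$\sup_{\gamma>\gamma_0}(\gamma-\gamma_0)\int_\RR\big(\|R(\gamma+i\tau)g\|^2+\|R(\gamma+i\tau)^*g\|^2\big)\ud\tau<\infty.$$
\item (Carleson, see~\cite[Ch.~II]{Garnett}.) Suppose a measure $\mathfrak m$ on the right half-plane gives mass at most $Kr$ to every square $(0,r)\times(y,y+r)$. Then the Laplace transform $G$ of $g\in L^2(0,\infty)$ satisfies $\int|G|^2\ud\mathfrak m\leq CK\|g\|^2$, with $C$ absolute.
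\item (\cite[Lemma~4.1.1]{Pazy}.) If $u$ is continuous on $[0,T]$ with values in a Banach space, and $\int_0^Te^{\lambda t}u(t)\ud t$ is bounded as $\lambda\to+\infty$, then $u=0$.
\end{enumerate}

Several other ideas below are classical. Our determinant is a Lopatinskii determinant, and the condition on its degree is a version of Birkhoff regularity~\cite{Birkhoff}. The scattering form of the resolvent is familiar from quantum graphs~\cite{KPS}. Logarithmic regions come from the theory of distribution semigroups~\cite{Chazarain}, and the uniqueness argument is Lyubich's (see~\cite[\S4.1]{Pazy}). Lemma~\ref{l:norms}(b) is a form of Kato smoothing~\cite{KPV}, and Lemma~\ref{l:zeros} is a standard type of estimate for exponential sums~\cite{Langer}. The use of rational functions of bounded degree is suggested by proofs of the Kreiss matrix theorem~\cite{Spijker}.

\section{Notation and Set-Up}
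A \emph{network} consists of intervals $I_1,\dots,I_N$, each bounded or a half-line, of lengths $\ell_j\in(0,\infty]$. Let $P_1,\dots,P_N$ be polynomials of a common degree $n\geq2$ with $P_j(i\RR)\subset i\RR$. LKdV corresponds to $P_j(\mu)=\sigma_j^3\mu^3$, and a real drift term may be added. Let $P$ act as $P_j(\partial_x)$ on $I_j$. We write $L^2$, $H^s$ and $\cS$ for the direct sums over $j$ of the Lebesgue, Sobolev and restricted Schwartz spaces, and $\|\cdot\|$ for the $L^2$ norm.

An \emph{end} is a finite endpoint of one of the intervals. The vector $\Gamma u$ lists the derivatives of $u$ of orders $0,\dots,n-1$ at all ends. Given a constant matrix $B$ with $m$ independent rows, we consider
\begin{equation}\label{problem}
q_t=Pq,\qquad B\Gamma q(t)=f(t)\quad(0\leq t\leq T),\qquad q(0)=q_0.
\end{equation}
A \emph{strong solution} is a solution in $C([0,T];H^n)\cap C^1([0,T];L^2)$. Data $q_0\in\cS$ and $f\in C^\infty[0,T]$ are \emph{compatible} if $B\Gamma P^rq_0=f^{(r)}(0)$ for all $r\geq0$.

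The problem is \emph{smoothly well posed} if all compatible data have exactly one solution in $C^\infty([0,T];\cS)$. Continuous dependence then follows from the open mapping theorem for Fr\'echet spaces. The problem is \emph{well posed in $L^2$} if the closed, densely defined operator
$$Au=Pu,\qquad D(A)=\{u\in H^n:B\Gamma u=0\},$$
generates a $C_0$-semigroup.

We put $B$ in row echelon form, with the highest derivatives listed first. Let $\kappa_l$ be the highest order of derivative in row $l$, and let $\kappa=\sum_l\kappa_l$. Keeping only the terms of order $\kappa_l$ in row $l$ gives a matrix $B_0$, again of rank $m$.

Suppose the ends are partitioned into \emph{interfaces}, so that each condition involves only one interface. For odd $n$, orient each bounded interval by the sign of the group velocity $-P_j'(ik)$ at large real $k$. This gives a directed graph whose vertices are the interfaces. We call the network \emph{acyclic} if it has no bounded intervals, or if $n$ is odd and this graph has no directed cycle or loop. LKdV on a line with finitely many interfaces, or on a tree, is acyclic for every choice of signs of the $\sigma_j$.

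\section{Reduction to a Linear System}
Write
$$\lambda=\gamma+i\tau,\qquad\rho=\lambda^{1/n}\ \text{(principal branch)},\qquad h=|\rho|^{n-1}.$$
We work in the half-plane $\Pi=\{\gamma\geq\gamma_0\}$ and its quadrants $\Pi_\pm=\Pi\cap\{\pm\tau\geq0\}$, increasing $\gamma_0$ when needed. Constants $c,C>0$ and those implied by $\asymp$ are independent of $\lambda$. For a function meromorphic at $\rho=\infty$, $\deg$ denotes its order of growth in $\rho$.

The roots of $P_j(\mu)=\lambda$ are meromorphic at $\rho=\infty$. They have the form $\mu=\theta\rho+O(1)$, where $p_j\theta^n=1$ and $p_j$ is the leading coefficient of $P_j$. Their mutual distances are $\asymp|\rho|$, and $|\mathrm d\mu/\mathrm d\lambda|=|P_j'(\mu)|^{-1}\asymp1/h$. Call a root \emph{propagating} in $\Pi_\pm$ if $\theta e^{\pm i\pi/(2n)}\in i\RR$, and \emph{evanescent} otherwise.

\begin{lem}\label{l:roots}
In $\Pi$, $\Re\mu$ has the sign of $\Re\theta\neq0$. In each quadrant, $|\Re\mu|\asymp|\rho|$ for evanescent roots and $|\Re\mu|\asymp\gamma/h$ for propagating roots. For odd $n$, each $P_j$ has exactly one propagating root in each quadrant, and for this root $e^{\mu x}$ decays in the direction of the group velocity.
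\end{lem}
\begin{proof}
We have $\gamma=\Re\big(P_j(\mu)-P_j(i\Im\mu)\big)\leq Ch|\Re\mu|$, so $\Re\mu\neq0$ in $\Pi$. Since $p_ji^n$ is imaginary, $\theta e^{i\varphi}\notin i\RR$ for $|\varphi|<\pi/(2n)$. This gives the sign, the evanescent estimate and the lower bound for propagating roots.

For $\lambda=i\tau$ the set of roots is invariant under $\mu\mapsto-\bar\mu$. A propagating root has real part $O(1)$ there, so by the separation of the roots it equals $ik$ with $k$ real. Integrating $\mathrm d\mu/\mathrm d\lambda$ from $i\tau$ gives $|\Re\mu|\leq C\gamma/h$ when $\gamma\leq|\tau|$. When $\gamma\geq|\tau|$ this holds because $|\mu|\asymp\gamma/h$. The same integration gives $\Re\mu\sim\gamma/P_j'(ik)$ as $|\tau|\to\infty$ with $\gamma$ fixed, which determines the direction of decay. Finally, for odd $n$ the equation $p_j(ik)^n=\pm i$ has exactly one real solution.
\end{proof}

A \emph{mode} $a$ consists of an end $x_a$ of some $I_j$ and a root $\mu_a$ of $P_j(\mu)=\lambda$. Put $\epsilon_a=1$ at a left endpoint and $\epsilon_a=-1$ at a right endpoint. The mode is \emph{outgoing} if $\epsilon_a\Re\mu_a<0$ and \emph{incoming} otherwise. Let $\nu$ be the number of outgoing modes. Choose $\zeta_a=\pm\mu_a$ with $\Re\zeta_a>0$, and define
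$$\phi_a(x)=e^{-\zeta_a|x-x_a|}\ \text{ on }I_j,\qquad \hat g_a=\int_{I_j}\phi_ag\ud x,\qquad w_a=\frac1h\min\Big(\ell_j,\frac1{\Re\zeta_a}\Big).$$
We set $\phi_a=0$ on the other intervals. By Lemma~\ref{l:roots},
\begin{equation}\label{weights}
c/|\lambda|\leq w_a\leq C/\gamma.
\end{equation}
Every Schwartz seminorm of $\phi_a$ is polynomially bounded in $\Pi$.

\begin{lem}\label{l:norms}
\begin{enumerate}[(a)]
\item For sums over outgoing modes only, or incoming modes only, $\|\sum c_a\phi_a\|^2\asymp h\sum w_a|c_a|^2$.
\item For every mode, $\int_\RR|\hat g_a|^2h^{-1}\ud\tau\leq C\|g\|^2$, uniformly in $\gamma\geq\gamma_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Direct integration gives $\|\phi_a\|^2\asymp hw_a$, and hence the upper bound. On $I_j$ the sum $u$ solves $P_j(\pm\partial_x)u=\lambda u$, and each root occurs in it at most once. The inequality
$$\|u^{(r)}\|\leq C\big(\|u\|+\|u\|^{1-r/n}\|u^{(n)}\|^{r/n}\big)$$
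gives first $\|u^{(n)}\|\leq C|\lambda|\|u\|$ and then $\|u^{(r)}\|\leq C|\rho|^r\|u\|$ for $r\leq n$. Therefore $c_a\phi_a=\prod_{\mu\neq\mu_a}\frac{\pm\partial_x-\mu}{\mu_a-\mu}\,u$ has norm at most $C\|u\|$.

(b) The path $\tau\mapsto\zeta_a$ is injective and lies on the algebraic curve $\Re P_j(\pm\zeta)=\gamma$. Almost every horizontal or vertical line meets this curve at most $n$ times. Hence
\begin{equation}\label{length}
\text{the path has length at most $2nr$ in any square of side $r$ parallel to the axes.}
\end{equation}
Now $\hat g_a$ is the Laplace transform of $y\mapsto g(x_a+\epsilon_ay)$ at $\zeta_a$, and $|\mathrm d\zeta_a|\asymp\mathrm d\tau/h$. Apply (F2).
\end{proof}

Let $U(t)$ and $R_0(\lambda)$ be the whole-line evolution and resolvent, applied to the zero extension of each component and restricted to $I_j$. Then $\|U(t)\|\leq1$ and $\|R_0\|\leq1/\gamma$. Partial fractions give
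$$R_0g(x)=\sum_{\Re\mu>0}\int_{y>x}\frac{e^{\mu(x-y)}}{P_j'(\mu)}g(y)\ud y-\sum_{\Re\mu<0}\int_{y<x}\frac{e^{\mu(x-y)}}{P_j'(\mu)}g(y)\ud y.$$
From now on $a$ denotes an outgoing mode and $b$ an incoming mode. Put
$$\Phi\bc=\sum_ac_a\phi_a,\qquad(\Psi g)_b=\epsilon_b\hat g_b/P_j'(\mu_b).$$
To each mode attach the column $(1,\mu,\dots,\mu^{n-1})^\top$, placed in the rows of its end. The outgoing and incoming columns form matrices $V_o$ and $V_i$, and $(V_o,V_i)$ is invertible. Let $E_{ba}=e^{-\zeta_a\ell_j}$ if $a$ and $b$ have the same root and lie at opposite ends of a bounded $I_j$, and let $E_{ba}=0$ otherwise. Then
$$\Gamma\Phi=V_o+V_iE,\qquad\Gamma R_0=V_i\Psi.$$
For the second identity, note that the formula for $R_0g$ defines a function in $H^n(\RR)$, whose traces may be computed from outside $I_j$. Define
$$\cA=BV_o,\qquad\cB=BV_i,\qquad\cM=\cA+\cB E.$$
The $H^n$ solutions of $(\lambda-P)u=g$ are exactly the functions
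\begin{equation}\label{system}
u=R_0g+\Phi\bc,\qquad\text{and for these}\qquad B\Gamma u=\cM\bc+\cB\Psi g.
\end{equation}
If $q$ is a strong solution, this applies to $u=\int_0^Te^{-\lambda t}q\ud t$ with $g=q_0-e^{-\lambda T}q(T)$.

When $m=\nu$, set $\Delta_0=\det\cA$ and $\Delta=\det\cM$. We call the conditions
\begin{itemize}
\item \emph{nondegenerate} if $m=\nu$ and $\Delta_0\not\equiv0$;
\item \emph{regular} if, in addition, $\deg\Delta_0=\kappa$.
\end{itemize}
Neither property involves the lengths. For nondegenerate conditions define
$$S=-\cA^{-1}\cB,\qquad d=\max\big(0,\max_{a,b}\deg S_{ab}\big).$$
Since $\Psi$ is onto and $(\cA,\cB)$ has rank $m$, equation~\eqref{system} shows that $\lambda\in\Pi$ is in the resolvent set of $A$ exactly when $\cM$ is square and invertible. In that case
\begin{equation}\label{resolvent}
R(\lambda)=R_0+\Phi M\Psi,\qquad M=-\cM^{-1}\cB.
\end{equation}
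For nondegenerate conditions, $M=(I-SE)^{-1}S$ and $\Delta=\Delta_0\det(I-SE)$.

\medskip
\noindent{\bf Remark.} For~\eqref{LKdV}, put $\lambda=-ik^3$. The unknown of the $6\times6$ system in~\cite{DSS} is $\Gamma u$. Apart from the rows of $B$, the system has one global relation for each incoming mode, with coefficients proportional to $(\mu_b^2,\mu_b,1)$. The common kernel of these rows is the range of $V_o$. Thus full rank in~\cite{DSS} is the same as nondegeneracy.

\begin{lem}\label{l:regular}
For nondegenerate conditions, $d\leq\kappa-\deg\Delta_0$, and $d=0$ if and only if they are regular. Also, if $M$ exists and is bounded for large real $\lambda$, the conditions are regular.
\end{lem}
\begin{proof}
Divide row $l$ of $(\cA,\cB)$ by $\rho^{\kappa_l}$. As $\rho\to\infty$ the result tends to a matrix $(\cA_0,\cB_0)$. It equals $B_0$ times an invertible block Vandermonde matrix, so it has rank $m$. Every $m\times m$ minor of $(\cA,\cB)$ has degree at most $\kappa$, and regularity means $\det\cA_0\neq0$. Cramer's Rule gives $d\leq\kappa-\deg\Delta_0$.

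On the real axis $E\to0$. If $S$ or $M$ is bounded there, any limit point $X$ of it satisfies $\cA_0X=-\cB_0$. Then $\cA_0$ has the same rank as $(\cA_0,\cB_0)$, so it is invertible.
\end{proof}

\begin{lem}\label{l:acyclic}
For nondegenerate conditions on an acyclic network, $\det(I-SE)\to1$ as $\lambda\to\infty$ in $\Pi$.
\end{lem}
\begin{proof}
If there are no bounded intervals then $E=0$. Otherwise, in each quadrant let $E'$ retain only the propagating entries of $E$. The matrix $S$ only links modes at the same interface. By Lemma~\ref{l:roots}, a nonzero entry of $(SE')^r$ therefore requires a directed walk of length $r$. Thus $SE'$ is nilpotent and $\det(I-SE')=1$. Finally, $E-E'=O(e^{-c|\rho|})$ and $S$ is polynomially bounded.
\end{proof}

In general $\Delta$ can have infinitely many zeros. The next lemma controls them on the scale $h$. It uses the analytic continuation of $\Delta$ across the imaginary axis.

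\begin{lem}\label{l:zeros}
For nondegenerate conditions there are $L$ and $\gamma_0$ with the following property. For $\lambda_0\in\Pi$ and $h_0=h(\lambda_0)$, the function $z\mapsto\Delta(\lambda_0+h_0z)$ has at most $L$ zeros $z_i$ in $|z|<5$, counted with multiplicity, and
$$|\Delta(\lambda_0+h_0z)|\geq L^{-1}|\Delta_0(\lambda_0)|\prod_i|z-z_i|,\qquad|z|\leq4.$$
\end{lem}
\begin{proof}
Each nonzero entry of $E$ is $e^{\omega\rho}$, with $\Re\omega<0$, times a function analytic at $\rho=\infty$. Hence $\Delta=\sum_lD_l(\rho)e^{\omega_l\rho}$, a finite sum with distinct $\omega_l$ and with $D_l\not\equiv0$ meromorphic at infinity. The term with $\omega_l=0$ is $\Delta_0$.

If the lemma is false, there is a sequence $\lambda_0\to\infty$ whose $L$-th member violates the assertion with constant $L$. Locally uniformly in $z$ we have $\rho=\rho_0+\eta z+o(1)$, where $|\eta|=1/n$. Divide $\Delta$ by $\max_l|D_l(\rho_0)e^{\omega_l\rho_0}|$, which is at least $|\Delta_0(\lambda_0)|$. Along a subsequence the result converges locally uniformly to $\sum c_le^{\omega_l\eta_*z}$, with $\eta_*\neq0$ and $\max|c_l|=1$. This limit is not identically zero.

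By Hurwitz's Theorem the number of zeros in $|z|<5$ is bounded. We may assume that this number is constant and that the zeros converge. After division by $\prod(z-z_i)$, the functions converge uniformly on $|z|=6$, and hence inside. They have no zeros in $|z|<5$, so neither does their limit. They are therefore eventually bounded below on $|z|\leq4$, a contradiction.
\end{proof}

\section{Results}
We begin with smooth data. Here polynomial amplification of high frequencies is harmless, so eigenvalues with logarithmically growing real parts are allowed. Let $\Omega_K=\{\gamma\geq K\log(2+|\tau|)\}$, where $K\geq2$ is large enough that $\Omega_K\subset\Pi$. A tilde denotes the Laplace transform over $(0,\infty)$.

\begin{prop}\label{p:smooth}
Problem~\eqref{problem} is smoothly well posed if and only if the conditions are nondegenerate and $\Delta$ has no zeros in $\Omega_K$ for some $K$. The solution is then unique among strong solutions.

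On an acyclic network, nondegeneracy alone is necessary and sufficient. With $f$ extended to $C_c^\infty[0,\infty)$ and $\gamma>\gamma_0$, the solution is then
\begin{equation}\label{formula}
q(t)=U(t)q_0+\frac1{2\pi i}\int_{\gamma+i\RR}e^{\lambda t}\Phi\bc\ud\lambda,\qquad\bc=\cM^{-1}(\tilde f-\cB\Psi q_0),
\end{equation}
where the integral converges in $L^2((0,T);L^2)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:smooth}]
\emph{Step 1: uniqueness.} Assume only that $\cA$ has rank $\nu$ for large $\rho$. It then has a left inverse meromorphic at infinity. For large real $\lambda$ we have $E=O(e^{-c\rho})$, so $\cM$ also has a polynomially bounded left inverse. If $q$ is a strong solution with zero data, \eqref{system} gives $\|\int_0^Te^{-\lambda t}q\ud t\|\leq C\lambda^Ce^{-\lambda T}$. For each $T'<T$, the integral $\int_0^{T'}e^{\lambda(T'-t)}q\ud t$ is therefore bounded as $\lambda\to+\infty$. By (F3), $q=0$.

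\emph{Step 2: existence.} Assume the two conditions of the proposition. The disc of radius $1/2$ about any point of $\Omega_{2K}$ lies in $\Omega_K$. By Lemma~\ref{l:zeros} with $z=0$, we get $|\Delta|\geq c|\Delta_0|h^{-L}$ in $\Omega_{2K}$. Hence $\cM^{-1}$ is polynomially bounded there.

Extend each component of $q_0$ to a Schwartz function on $\RR$, and let $v$ be the resulting whole-line solution, restricted to the network. By compatibility, $f_1=f-B\Gamma v$ vanishes to infinite order at $t=0$. Extend $f_1$ from $[0,T]$ to a smooth function supported in $[0,T+1]$. Then $\tilde f_1$ decays faster than any power of $|\lambda|$ in $\Pi$. Set
\begin{equation}\label{smoothformula}
q(t)=v(t)+\frac1{2\pi i}\int_{\partial\Omega_{2K}}e^{\lambda t}\Phi\cM^{-1}\tilde f_1\ud\lambda,
\end{equation}
with the contour oriented upward. On the contour $|e^{\lambda t}|=(2+|\tau|)^{2Kt}$. The integral therefore converges in $C^\infty([0,T];\cS)$ and solves the equation. It vanishes at $t=0$, by closing the contour to the right. Since $B\Gamma\Phi=\cM$, applying $B\Gamma$ to it and moving the contour to a vertical line gives $f_1$. Thus $q$ solves~\eqref{problem}.

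\emph{Step 3: existence forces $\cM$ to be onto for large real $\lambda$.} Take $q_0=0$ and $f=\varphi(t)\mathbf e_l$, where $\mathbf e_l$ is a coordinate vector and $\varphi\in C_c^\infty(0,T/2)$ is nonnegative and nonzero. Then $\tilde\varphi(\lambda)\geq ce^{-\lambda T/2}$. By~\eqref{system}, $\tilde\varphi\,\mathbf e_l$ lies within $O(\lambda^Ce^{-\lambda T})$ of the range of $\cM$. So the distance from each $\mathbf e_l$ to this range tends to zero, and $\cM$ is eventually onto. In particular $m\leq\nu$.

\emph{Step 4: necessity.} Assume smooth well-posedness. Then $\|q(T)\|$ is bounded by finitely many seminorms of the data. Apply this to $q=e^{\lambda t}\Phi\bc$, for which $f=e^{\lambda t}\cM\bc$. With Lemma~\ref{l:norms}(a) we obtain
$$|\bc|\leq C|\lambda|^C\big(e^{-\gamma T}|\bc|+|\cM\bc|\big),\qquad\lambda\in\Pi.$$
For large $K$ we have $C|\lambda|^Ce^{-\gamma T}\leq1/2$ in $\Omega_K$, so $|\bc|\leq2C|\lambda|^C|\cM\bc|$ there. Together with Step~3, this shows that $m=\nu$ and that $\Delta\neq0$ in $\Omega_K$. On the real axis $\cM-\cA=O(e^{-c\rho})$, so $\cA$ is also injective for large $\lambda$.

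\emph{Step 5: acyclic networks.} By Lemma~\ref{l:acyclic}, $\Delta$ has no zeros in $\Pi$ and $\cM^{-1}$ is polynomially bounded there. In Step~2 we may now keep $f_1=f-B\Gamma v$ for all $t\geq0$, since its derivatives are bounded, and integrate over $\gamma_0+i\RR$. This gives a solution for all $t\geq0$ whose Sobolev norms are $O(e^{\gamma_0t})$. By~\eqref{system}, its Laplace transform is $R_0q_0+\Phi\bc$. Plancherel's Theorem gives~\eqref{formula}.
\end{proof}

For~\eqref{LKdV}, formula~\eqref{formula} results from dropping the unknown term $q(T)$ from the linear system, as prescribed in~\cite[Proposition~4]{DSS}.

We turn to $L^2$. A wave of frequency $|\rho|$ travels around a cycle about $h$ times in unit time, so $M$ can be large even when $S$ is bounded. The following lemma converts the pointwise bound supplied by~\eqref{kreiss} into a mean square bound, with no logarithmic loss.

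\begin{lem}\label{l:rational}
Let $F$ be meromorphic in $|z|<4$. Suppose that $|F(z)|\prod_i|z-z_i|\leq1$ for some list of at most $L$ points $z_i$, and that $|F(z)|\leq(\Re z)^{-1/2}$ when $\Re z>0$. Then $\int_0^1|F(iy)|^2\ud y\leq C_L$.
\end{lem}
\begin{proof}
Write $[Y]=\sup_{\Re z>0}(\Re z)^{1/2}|Y(z)|$. We first show that
\begin{equation}\label{rational}
\|Y\|_{L^2(i\RR)}\leq C_L[Y]
\end{equation}
if $Y$ is rational, vanishes at infinity, and has at most $L$ poles counted with multiplicity, all in $\Re z<0$. If there are no poles then $Y=0$. Otherwise let $-\bar\omega$ be a pole and put $s=\Re\omega>0$. Write
$$Y=Y_0+\beta Y_1,\qquad Y_0(z)=\frac{2sY(\omega)}{z+\bar\omega},\qquad\beta(z)=\frac{z-\omega}{z+\bar\omega}.$$
Since $Y-Y_0$ vanishes at $\omega$, the function $Y_1$ is of the same kind with at most $L-1$ poles. Direct computation gives $\|Y_0\|_{L^2(i\RR)}\leq2\sqrt\pi[Y]$ and $[Y_0]\leq[Y]$. Hence $(\Re z)^{1/2}|Y_1|\leq4[Y]$ where $|\beta|\geq1/2$. On the disc $|\beta|\leq1/2$ we have $s/3\leq\Re z\leq3s$, so the maximum principle gives $[Y_1]\leq12[Y]$. As $|\beta|=1$ on $i\RR$, \eqref{rational} follows by induction.

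The hypotheses place all poles of $F$ in $\Re z<0$. Some open annulus of width $1/(L+1)$ within $2<|z|<3$ contains no $z_i$, and $|F|\leq C_L$ on its middle half. Let $r_0$ be its middle radius, and let $Y$ be the sum of the principal parts of $F$ in $|z|<r_0$. Cauchy's formula on the two circles bounding the middle half gives
$$|F-Y|\leq C_L\quad(|z|\leq r_0),\qquad|Y|\leq C_L/|z|\quad(|z|\geq r_0).$$
Thus $[Y]\leq C_L$, and the lemma follows from~\eqref{rational}.
\end{proof}

\begin{prop}\label{p:L2}
On any network the following are equivalent.
\begin{enumerate}[(i)]
\item Problem~\eqref{problem} is well posed in $L^2$.
\item The resolvent of $A$ exists in a right half-plane and satisfies~\eqref{kreiss}.
\item The conditions are regular, and in some right half-plane $\Delta\neq0$ and
\begin{equation}\label{criterion}
|M_{ab}|\sqrt{w_aw_b}\leq C/\gamma\qquad\text{for all }a,b.
\end{equation}
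\end{enumerate}
On an acyclic network they hold if and only if $m=\nu$ and $\deg\Delta_0=\kappa$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:L2}]
The implication (i)$\Rightarrow$(ii) is standard. By Lemma~\ref{l:norms}(a), applied to $\Phi$ and $\Psi^*$,
$$\|\Phi M\Psi\|\asymp\max_{a,b}|M_{ab}|\sqrt{w_aw_b}.$$
So (ii) and~\eqref{resolvent} give~\eqref{criterion}. By~\eqref{weights}, $M$ is then bounded on the real axis, and Lemma~\ref{l:regular} gives regularity. Thus (ii)$\Rightarrow$(iii). For regular conditions on an acyclic network, $M$ is bounded in $\Pi$ by Lemmas~\ref{l:regular} and~\ref{l:acyclic}, so (iii) follows from~\eqref{weights}. It remains to prove (iii)$\Rightarrow$(i).

\emph{Step 1: reduction.} By Plancherel's Theorem, $R_0$ and $R_0^*$ satisfy the integral bound in (F1). By Lemma~\ref{l:norms}(a),
$$\|\Phi M\Psi g\|^2\leq\frac Ch\sum_{a,b}w_a|M_{ab}|^2|\hat g_b|^2,\qquad
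\|(\Phi M\Psi)^*\bar g\|^2\leq\frac Ch\sum_{a,b}w_b|M_{ab}|^2|\hat g_a|^2.$$
We shall prove that, uniformly in $\gamma\geq\gamma_0$,
\begin{equation}\label{goal}
\int_0^\infty W|\hat g_b|^2\,\frac{\mathrm d\tau}h\leq C\|g\|^2,\qquad W=\gamma w_a|M_{ab}|^2.
\end{equation}
The argument applies equally to $\tau<0$, and with the roles of $a$ and $b$ exchanged. Then (F1) gives (i).

\emph{Step 2: pointwise bounds.} Call a mode \emph{long} if it is propagating in $\Pi_+$ and lies on a half-line, and \emph{short} otherwise. Long modes have $w\asymp1/\gamma$, and short modes have $w\leq C/h$.

If $E_{ba}\neq0$, then $w_a=w_b$ and $|E_{ba}|=e^{-\ell_j\Re\zeta_a}\leq C\sqrt{hw_a}$. By~\eqref{criterion}, the entries of $EME$ are therefore $O(h/\gamma)$. Likewise, the rows of $ME$ and the columns of $EM$ indexed by long modes are $O(\sqrt{h/\gamma})$. Now $S$ is bounded, and
$$M=S+SEM=S+MES=S+SES+S(EME)S.$$
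Consequently
\begin{equation}\label{pointwise}
|M_{ab}|\leq C(1+h/\gamma)\ \text{ always},\qquad|M_{ab}|\leq C\big(1+\sqrt{h/\gamma}\big)\ \text{ if $a$ or $b$ is long}.
\end{equation}

If $b$ is long, \eqref{criterion} gives $W\leq C$. Where $h\leq\gamma$, \eqref{weights} and~\eqref{pointwise} give $W\leq C$. Lemma~\ref{l:norms}(b) handles both cases. So we may assume that $b$ is short and integrate only over the half-line of $\tau>0$ on which $h\geq\gamma$.

\emph{Step 3: averages.} Divide this half-line into consecutive intervals $J=[\tau_0,\tau_0+h_0]$, where $\lambda_0=\gamma+i\tau_0$ and $h_0=h(\lambda_0)$. We claim that
\begin{equation}\label{average}
\int_JW\,\frac{\mathrm d\tau}h\leq C.
\end{equation}
Put $\delta=\gamma/h_0\leq1$, and define
$$F(z)=\begin{cases}M_{ab}(\lambda_0+h_0z),&a\text{ long},\\ \delta^{1/2}M_{ab}(\lambda_0+h_0z),&a\text{ short}.\end{cases}$$
Then $W\leq C|F|^2$ on $J$, which corresponds to $z\in[0,i]$.

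Since $h_0=o(|\lambda_0|)$, we have $h\asymp h_0$ on $|z|\leq4$, and the right half of this disc corresponds to points of $\Pi_+$. At those points $\Re\lambda/h\asymp\delta+\Re z$. In both cases \eqref{pointwise} therefore gives $|F(z)|\leq C(\Re z)^{-1/2}$.

On the whole disc each root varies by $O(1)$, so $E$ is bounded. Also $S$ is bounded and $|\Delta_0|\asymp|\Delta_0(\lambda_0)|$. The identity $M=(\Delta_0/\Delta)\operatorname{adj}(I-SE)\,S$ and Lemma~\ref{l:zeros} give $|F(z)|\prod|z-z_i|\leq C$. Lemma~\ref{l:rational} now proves~\eqref{average}.

\emph{Step 4: summation.} The map $\tau\mapsto\zeta_b$ sends the intervals $J$ to nonoverlapping arcs of length $\asymp1$. Let $\mathfrak m$ be the image of the measure $W\ud\tau/h$. By~\eqref{average}, each arc has mass at most $C$. By~\eqref{length}, a square of side $r\geq1$ meets at most $Cr$ arcs, so it has mass at most $Cr$.

If $b$ is evanescent, $\mathfrak m$ is supported in $\Re\zeta\geq1$. The squares in (F2) with $r<1$ then have no mass, and (F2) gives~\eqref{goal}. Otherwise $b$ lies on a bounded interval. In that case $\hat g_b$ is the Laplace transform at $\zeta_b+1$ of $e^yg(x_b+\epsilon_by)$, whose norm is at most $e^{\ell_j}\|g\|$. The same argument applies to $\mathfrak m$ translated by $1$.
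\end{proof}

At a junction of half-lines each wave is scattered only once. We can then separate existence from uniqueness and measure exactly how far $L^2$ stability fails. By $\operatorname{rank}\cA$ we mean the rank for large $\rho$.

\begin{prop}\label{p:loss}
Assume every $I_j$ is a half-line.
\begin{enumerate}[(a)]
\item Solutions are unique if and only if $\operatorname{rank}\cA=\nu$. They exist for all compatible data if and only if $\operatorname{rank}\cA=m$. This holds for smooth and for strong solutions.
\item Let the conditions be nondegenerate and let $s\geq0$. The estimate
\begin{equation}\label{loss}
\sup_{0\leq t\leq T}\|q(t)\|\leq C\|q_0\|_{H^s}
\end{equation}
holds for all smooth solutions with $f=0$ if and only if $s\geq d$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:loss}]
Here $E=0$ and $\cM=\cA$. We place every end at $x=0$.

(a) Steps~1 and~3 in the proof of Proposition~\ref{p:smooth} give two of the four implications. If $\operatorname{rank}\cA=m$, then Step~2 gives existence when $\cM^{-1}$ is replaced by a right inverse meromorphic at infinity.

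If $\operatorname{rank}\cA<\nu$, choose $\bc(\rho)\not\equiv0$, meromorphic at infinity, with $\cA\bc=0$. For nonzero $\varphi\in C_c^\infty(0,1)$ put
$$u(t)=\int_{\gamma_0+i\RR}e^{\lambda t}\tilde\varphi\,\Phi\bc\ud\lambda.$$
This is a smooth $\cS$-valued solution for $t\in\RR$, with $B\Gamma u=0$. It vanishes for $t\leq0$, by closing the contour. It is not identically zero, because the Fourier transform is injective. With $t_0=\inf\{t:u(t)\neq0\}$, the function $u(t+t_0)$ is a nonzero solution on $[0,T]$ with zero data.

(b) \emph{Sufficiency.} Fix $\gamma>\gamma_0$ and pair~\eqref{formula} with $g\in L^2$. By Lemma~\ref{l:norms}(b), $\int|c_a\hat g_a|\ud\tau\leq C\|g\|(\int h|c_a|^2\ud\tau)^{1/2}$. When this is finite, Laplace inversion holds at every $t$ by continuity. Hence
\begin{equation}\label{dual}
\sup_{0\leq t\leq T}\|q(t)\|\leq\|q_0\|+C\Big(\int_\RR h|\bc|^2\ud\tau\Big)^{1/2}.
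\end{equation}
Here $\bc=S\Psi q_0$. Integrating by parts $d$ times in $\Psi q_0$ gives
$$\bc=Z(\rho)\mathbf y+\bc',\qquad|\bc'|\leq\frac Ch\sum_b\Big|\widehat{\big(q_0^{(d)}\big)}_b\Big|.$$
The vector $\mathbf y$ lists the boundary values of the derivatives of $q_0$ of order less than $d$, so $|\mathbf y|\leq C\|q_0\|_{H^d}$. The matrix $Z$ is meromorphic at infinity and independent of $q_0$. By Lemma~\ref{l:norms}(b), $\bc'$ contributes at most $C\|q_0\|_{H^d}$ to~\eqref{dual}.

To treat $Z\mathbf y$, let $\lambda\to+\infty$ with $q_0$ fixed. Since $q$ is exponentially bounded, $\Phi\bc=\tilde q-R_0q_0=O(1/\lambda)$. Lemma~\ref{l:norms}(a) gives $\bc=O(\rho^{1/2-n})$, and the Cauchy--Schwarz inequality gives the same bound for $\bc'$. So every Laurent coefficient of $Z$ of degree greater than $-n$ annihilates $\mathbf y$. It follows that $|Z\mathbf y|\leq C|\mathbf y|/|\lambda|$ throughout $\Pi$, with $C$ independent of $q_0$. As $\int h|\lambda|^{-2}\ud\tau<\infty$, \eqref{loss} holds with $s=d$.

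\emph{Necessity.} Assume~\eqref{loss} and $d\geq1$. Write $S=\rho^dS_d+O(\rho^{d-1})$ with $S_d\neq0$. For large real $\lambda$ take $q_0(x)=\varphi(\rho x)$, where $\varphi$ is smooth and compactly supported away from the ends. These data are compatible with $f=0$, and $\|q_0\|_{H^s}\leq C\rho^{s-1/2}$.

The entries of $\rho^n\Psi q_0$ tend to nonzero multiples of $\int e^{-\theta_bx}\varphi\ud x$. Distinct exponentials are independent, so we can choose $\varphi$ such that $S_d$ does not annihilate the limit. Then $\|\Phi S\Psi q_0\|\asymp\rho^{d-n-1/2}$. On the other hand,
$$R(\lambda)q_0=\int_0^Te^{-\lambda t}q\ud t+e^{-\lambda T}R(\lambda)q(T),$$
and $\|R(\lambda)\|$ is polynomially bounded. So \eqref{loss} gives $\|R(\lambda)q_0\|\leq C\rho^{s-n-1/2}$. The same bound holds for $R_0q_0$, and~\eqref{resolvent} yields $d\leq s$.
\end{proof}

\noindent{\bf Remark.} Inequality~\eqref{dual} holds for nondegenerate conditions on any acyclic network, and for nonzero $f$. If the conditions are regular, then $|\bc|\leq C|\Psi q_0|+C\sum_l|\rho|^{-\kappa_l}|\tilde f_l|$, where $f_l$ now denotes the $l$-th component of $f$. Extending $f$ by zero to $t<0$, we obtain
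$$\sup_{0\leq t\leq T}\|q(t)\|\leq C\|q_0\|+C\sum_l\|f_l\|_{H^{(n-1-2\kappa_l)/(2n)}(\RR)}.$$

\medskip
On acyclic networks our criteria are finite algebraic tests. It is natural to ask whether~\eqref{criterion} always reduces to such a test. It does not, because two cycles can resonate. Recall that $\vartheta$ is \emph{badly approximable} if $\inf_{p\geq1}p\dist(p\vartheta,\mathbb Z)>0$, the infimum being over integers.

\begin{prop}\label{p:dioph}
Consider $q_t=q_{xxx}$ on $(0,\ell_1)$ and $(0,\ell_2)$. Impose periodic conditions on $q$, $q_x$ and $q_{xx}$ on each interval, except that
$$q^{(2)}_{xx}(\ell_2,t)-q^{(2)}_{xx}(0,t)=q^{(1)}_x(0,t).$$
For all lengths, these conditions are regular and the problem is smoothly well posed. It is well posed in $L^2$ if and only if $\ell_2/\ell_1$ is badly approximable.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:dioph}]
On each interval, index both the outgoing and the incoming modes by the roots of $\mu^3=\lambda$. Since $(0,0,1)=\sum_\mu(3\mu^2)^{-1}(1,\mu,\mu^2)$, solving the conditions for the outgoing amplitudes gives
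$$S=\begin{pmatrix}I&0\\Q&I\end{pmatrix},\qquad Q_{\mu'\mu}=\pm\frac{\mu}{3\mu'^2},\qquad E=\operatorname{diag}(E_{j,\mu}).$$
So $S$ is bounded, and $\det(I-SE)=\prod(1-E_{j,\mu})\neq0$ in $\Pi$. Lemma~\ref{l:regular} and Proposition~\ref{p:smooth} give the first assertion.

The nonzero entries of $M$ are
$$\frac1{1-E_{j,\mu}}\qquad\text{and}\qquad\frac{Q_{\mu'\mu}}{(1-E_{2,\mu'})(1-E_{1,\mu})}.$$
All weights are at most $C/(\gamma+h)$, and $|1-E_{j,\mu}|\geq c\gamma/(\gamma+h)$. Moreover $|1-E_{j,\mu}|\geq c$ unless $\mu$ is propagating and $\gamma\leq h$. So~\eqref{criterion} can fail only for the second kind of entry, with $\mu=\mu'$ propagating and $\gamma\leq h$.

In that case write $\zeta=\delta+ik$ and $D_j=\dist(k,2\pi\mathbb Z/\ell_j)$. Then $\delta\asymp\gamma/h$, $|k|\asymp|\rho|$, the weights are $\asymp1/h$, and $|1-E_{j,\mu}|\asymp\delta+D_j$. Thus~\eqref{criterion} is equivalent to
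\begin{equation}\label{dioph}
\delta\leq C|k|(\delta+D_1)(\delta+D_2).
\end{equation}
If $\ell_2/\ell_1$ is badly approximable, then $D_1+D_2\geq c/|k|$ for large $|k|$, and~\eqref{dioph} follows.

Conversely, assume~\eqref{dioph} and fix $\gamma$. As $\tau\to\infty$, $|k|$ passes through every large value $2\pi p/\ell_1$ with $p$ an integer. At these points $D_1=0$ and $\delta=O(k^{-2})$, so $D_2\geq c/|k|$. This says that $p\dist(p\ell_2/\ell_1,\mathbb Z)\geq c$ for all large $p$, which implies that $\ell_2/\ell_1$ is badly approximable.
\end{proof}

\noindent{\bf Remark.} The badly approximable numbers are dense and have measure zero. So the admissible lengths in Proposition~\ref{p:dioph} cannot be described by finitely many polynomial equations and inequalities.

\section{Examples}
Let $\alpha=e^{2\pi i/3}$.
\begin{description}
\item[Example 1. All conditions for~\eqref{LKdV}:]
Write the conditions as $\mathbf p(\partial_x)q^{(1)}+\mathbf r(\partial_x)q^{(2)}=f$ at $x=0$, where $\mathbf p$ and $\mathbf r$ are columns of polynomials of degree at most two. With $\xi=\rho/\sigma_1$ and $\eta=\rho/\sigma_2$ we have
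$$\begin{array}{c|c|l}
\text{signs}&\nu&\Delta_0\\\hline
\sigma_1>0,\ \sigma_2<0&2&\det\big(\mathbf p(\xi),\mathbf r(\eta)\big)\\
\sigma_1>0,\ \sigma_2>0&3&\det\big(\mathbf p(\xi),\mathbf r(\alpha\eta),\mathbf r(\alpha^2\eta)\big)\\
\sigma_1<0,\ \sigma_2>0&4&\det\big(\mathbf p(\alpha\xi),\mathbf p(\alpha^2\xi),\mathbf r(\alpha\eta),\mathbf r(\alpha^2\eta)\big)
\end{array}$$
The remaining case follows by reflection. Given $\nu$ conditions, the problem is smoothly well posed exactly when this polynomial is nonzero, and well posed in $L^2$ exactly when its degree is $\kappa$. If it is zero, existence and uniqueness both fail.

Each order occurs at most twice among the $\kappa_l$, so $\kappa\leq\nu+2$. Also $\rho^{\nu-2}$ divides $\Delta_0$. Hence $d\leq4$ by Lemma~\ref{l:regular}. If each condition involves derivatives of one order only, as in the three examples of~\cite{DSS}, then $\Delta_0$ is a constant times $\rho^\kappa$ and the two notions of well-posedness agree.

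\item[Example 2. $\sigma_1=\sigma_2=1$:]
Take $\partial_x^{l-1}q^{(2)}+\mathbf p_l(\partial_x)q^{(1)}=0$ for $l=1,2,3$. Put
$$F(\xi,\eta)=\eta^2\mathbf p_1(\xi)+\eta\,\mathbf p_2(\xi)+\mathbf p_3(\xi),\qquad F_{rs}=F(\alpha^r\rho,\alpha^s\rho).$$
Let $u_r$ and $v_r$ be the amplitudes of the root $\alpha^r\rho$ on the left and right. The conditions become
$$3\alpha^{2s}\rho^2v_s+\sum_rF_{rs}u_r=0,\qquad s=0,1,2.$$
The outgoing amplitudes are $u_0,v_1,v_2$. Thus $\Delta_0$ is a nonzero constant times $\rho F_{00}$, and the entry of $S$ from $u_1$ to $v_1$ is
\begin{equation}\label{entry}
\frac{F_{10}F_{01}-F_{11}F_{00}}{3\alpha^2\rho^2F_{00}}.
\end{equation}

First let $\partial_x^rq^{(2)}=\beta_r\partial_x^rq^{(1)}$ for $r=0,1,2$, with $\beta_r$ real. This problem is well posed in $L^2$ exactly when $\beta_0+\beta_1+\beta_2\neq0$. If $\beta_0\beta_2<0$, it is not contractive in any norm $(\|q^{(1)}\|^2+\omega\|q^{(2)}\|^2)^{1/2}$ with $\omega>0$, since the energy flux contains the indefinite term $2(1-\omega\beta_0\beta_2)\Re(\bar q^{(1)}q^{(1)}_{xx})$.

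Next, for $r\in\{0,1,2\}$, let
$$q^{(2)}=q^{(1)}_x,\qquad q^{(2)}_x=-q^{(1)}_{xx},\qquad q^{(2)}_{xx}=-\partial_x^rq^{(1)}.$$
Then $F=\xi\eta(\xi-\eta)+\xi^r$, $\kappa=5$ and $\deg\Delta_0=1+r$. The entry~\eqref{entry} has degree $4-r$, so exactly $4-r$ derivatives are lost. Replacing the middle condition by $q^{(2)}_x=-2q^{(1)}_{xx}$ gives $\deg\Delta_0=4$, and then $d=1$ by Lemma~\ref{l:regular}.

Thus every loss from $0$ to $4$ occurs. This also gives the comparison asked for in~\cite{MNS}. For~\eqref{LKdV}, contractive conditions are regular, regular conditions have full rank in the sense of~\cite{DSS}, and neither converse holds.

\item[Example 3. One bounded interval:]
Let $n$ be odd and let the conditions, which may couple the two ends, be regular. In $\Pi_\pm$ let $S_\pm$ and $E_\pm$ be the entries of $S$ and $E$ that link the two propagating modes. Then
$$\det(I-SE)=1-S_\pm E_\pm+O(e^{-c|\rho|}).$$
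We claim that the problem is well posed, in either sense, exactly when
\begin{equation}\label{ring}
|S_\pm|\leq1+O(1/h)\qquad\text{for }\lambda=i\tau,\ \tau\to\pm\infty.
\end{equation}

Assume~\eqref{ring}. Since $S_\pm$ is bounded and $\mathrm dS_\pm/\mathrm d\lambda=O(1/|\lambda|)$, we have $|S_\pm|\leq1+C/h+C\gamma/|\lambda|$ in $\Pi_\pm$. For large $\gamma_0$ this gives $|S_\pm E_\pm|\leq e^{-c\gamma/h}$. So $\Delta\neq0$ in $\Pi$ and $\|M\|\leq C(\gamma+h)/\gamma$. All weights are at most $C/(\gamma+h)$, and Propositions~\ref{p:smooth} and~\ref{p:L2} apply.

Suppose~\eqref{ring} fails for one sign. On that half of the imaginary axis $|S_\pm|^2$ is a power series in $1/|\rho|$ and $|E_\pm|=1$, so $\log|S_\pm E_\pm|\geq c|\rho|/h$. Put $\lambda=i\tau_0+h(i\tau_0)z$. Along a sequence $\tau_0\to\pm\infty$, the determinant converges locally uniformly to $1-s_*e^{-c_*z}$, with $s_*\neq0$ and $c_*>0$. By Hurwitz's Theorem it has zeros with $z$ bounded. At these zeros $\log|S_\pm E_\pm|=O(e^{-c|\rho|})$, while $-\partial_\gamma\log|S_\pm E_\pm|\asymp1/h$ for bounded $z$. The zeros therefore satisfy $\gamma\geq c|\rho|$, and both kinds of well-posedness fail.
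\end{description}

\end{document}
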